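\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Cs}{\mbox{C$^\ast$}}
\newcommand{\Cc}{C_{\mathrm c}}
\newcommand{\Cr}{{\rm C}^\ast_{\mathrm r}}
\DeclareMathOperator{\supp}{supp}

\title[Stable rank one for almost finite groupoids]{A short proof of stable rank one for minimal almost finite groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~46L05, Secondary~22A22}
\keywords{Stable rank one, almost finiteness, {\'e}tale groupoids.}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Suzuki's theorem that minimal almost finite {\'e}tale groupoids have reduced \Cs-algebras of stable rank one. The unit space may be any compact Hausdorff space. The approximation by elementary subgroupoids enters through a single counting inequality. No invariant measure, trace, or earlier theorem on stable rank is used.
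\end{abstract}
\maketitle

\section{Introduction}\label{Sec:intro}
A unital \Cs-algebra has stable rank one, in the sense of Rieffel \cite{Rie}, precisely when its invertible elements are dense. Villadsen's examples \cite{Vil} show that simplicity and stable finiteness do not force this property, so one looks for additional structure that does.

For groupoid \Cs-algebras, almost finiteness is such a structure. Matui \cite{Mat} defined it for totally disconnected groupoids. Suzuki \cite{Suz} removed the restriction on the unit space and proved the following result.

\begin{MThm}[Suzuki]
The reduced \Cs-algebra of every minimal almost finite {\'e}tale groupoid has stable rank one.
\end{MThm}

As in \cite{Suz}, groupoids are locally compact and Hausdorff, with compact unit space. They need not be second countable, totally disconnected, principal, or amenable. The purpose of this paper is to give a simpler proof in this generality.

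Let us recall the original argument, which to our knowledge is the only one covering the whole statement. It first develops invariant measures for almost finite groupoids. It then establishes essential principality, permanence under restriction to full clopen sets, divisibility, and comparison. A faithful trace and a result of R{\o}rdam \cite{Ror} reduce the problem to zero divisors. An analysis of the connected components of the unit space moves such an element close to one that vanishes on a clopen corner. Finally, an elementary subgroupoid is cut down and enlarged again, its \Cs-algebra is written in matrix form, and a lemma of Elliott--Ho--Toms \cite{EHT} is applied.

Later methods treat other classes. Li--Niu \cite{LN} obtained stable rank one for free minimal actions of amenable groups with the uniform Rokhlin property and Cuntz comparison of open sets. Bell--Geffen--Kerr \cite{BGK} streamlined that argument under dynamical comparison by means of square divisibility. Both papers concern group actions. For second countable totally disconnected groupoids there is also a route through tracial $\mathcal Z$-stability and tracial approximate divisibility \cite{MW}, \cite{FLL}. That route cannot reach the general case: as observed in \cite{Suz}, the Main Theorem applies to examples of Giol--Kerr \cite{GK} without strict comparison.

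Our proof differs from the original one in three ways.
\begin{enumerate}[\upshape (1)]
\item One inequality between cardinalities of finite sets (Lemma \ref{Lem:count}) replaces the theory of invariant measures and the permanence results. Finiteness of the algebra follows from it by comparing two dimensions.
\item The clopen corner is obtained from a vector in a regular representation by summing over the levels of one tower (Lemma \ref{Lem:corner}). This needs no analysis of connected components and almost no norm estimates.
\item An explicit product of self-adjoint unitaries makes the resulting element nilpotent (Lemma \ref{Lem:nil}). It handles the boundary and diagonal blocks of unequal sizes at the same time, so no subalgebra has to be constructed.
\end{enumerate}

The overall plan is not new. Creating a zero corner and rotating to a nilpotent element is R{\o}rdam's method \cite{Ror}. Absorbing a small boundary into the zero corner goes back to Putnam \cite{Put}; see also \cite{Phi} and \cite{Suz}. Lemma \ref{Lem:nil} is a variant of \cite[Lemma 4.2]{EHT} combined with this device. Lemma \ref{Lem:corner} plays the role of \cite[Lemma 4.1]{Suz}, and it keeps the outline of that proof: compress into the diagonal as in \cite{AS}, add up translates, and exchange two orthogonal projections. The counting in Section \ref{Sec:af} is of the kind found in \cite[Section 6]{Mat} and \cite[Lemma 3.12]{Suz}. None of these results is assumed below.

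\subsection*{Organization of the paper}
Section \ref{Sec:pre} collects notation and standard facts. Section \ref{Sec:af} recalls almost finiteness and proves the counting inequality and two consequences. Section \ref{Sec:Main} contains the proof of the Main Theorem.

\section{Preliminaries}\label{Sec:pre}
\subsection*{Notations}
\begin{itemize}
\item We write $\sharp S$ for the cardinality of a set $S$ and $\chi_S$ for its characteristic function.
\item For projections $p,q$ in a \Cs-algebra, $p\precsim q$ means that $v^\ast v=p$ and $vv^\ast\leq q$ for some element $v$.
\item If $v$ is a partial isometry in a unital \Cs-algebra and $v^\ast v$ is orthogonal to $vv^\ast$, we put
\[\sigma(v):=v+v^\ast+(1-v^\ast v-vv^\ast).\]
This is a self-adjoint unitary, and $\sigma(v)v^\ast v=v$.
\end{itemize}

\subsection{Groupoids}
Let $G$ be a locally compact Hausdorff {\'e}tale groupoid with compact unit space $X$, range map $r$, and source map $s$. For $V,W\subset G$, the set of all defined products $gh$ with $g\in V$ and $h\in W$ is written $VW$. In particular $Gx=s^{-1}(x)$ for $x\in X$. The groupoid is \emph{minimal} if every orbit $r(Gx)$ meets every nonempty open subset of $X$.

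A \emph{$G$-set} is a subset of $G$ on which $r$ and $s$ are injective. For clopen sets $U,U'\subset X$, we write $U\precsim U'$ if some compact open $G$-set $V$ satisfies $s(V)=U$ and $r(V)\subset U'$.

\subsection{Reduced groupoid \Cs-algebras}
Our references here are \cite{Ren} and \cite[Section 5.6]{BO}. For $x\in X$, the convolution $\ast$-algebra $\Cc(G)$ acts on $\ell^2(Gx)$ by
\[\pi_x(b)\delta_k=\sum_{s(g)=r(k)}b(g)\delta_{gk}\qquad (k\in Gx).\]
The algebra $\Cr(G)$ is the completion of $\Cc(G)$ in the norm $\sup_x\|\pi_x(b)\|$, so $\bigoplus_x\pi_x$ is faithful on it. It contains $C(X)$ as a unital subalgebra. For $b\in \Cc(G)$ and $f,f'\in C(X)$ we have
\[\pi_x(b)\delta_x=b|_{Gx},\qquad (fbf')(g)=f(r(g))\,b(g)\,f'(s(g)).\]
If $V$ is a compact open $G$-set, then $\chi_V^\ast\chi_V=\chi_{s(V)}$ and $\chi_V\chi_V^\ast=\chi_{r(V)}$. Hence $U\precsim U'$ implies $\chi_U\precsim\chi_{U'}$. Moreover, for $f\in C(X)$, the element $\chi_V^\ast f\chi_V$ is the function $f\circ r\circ(s|_V)^{-1}$ on $s(V)$, extended by zero.

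\section{Almost finite groupoids}\label{Sec:af}
We begin with the definitions from \cite[Section 3]{Suz}.

\begin{Def}\label{Def:ele}
A compact subgroupoid $K\subset G$ containing $X$ is \emph{elementary} if there are partitions
\[X=\bigsqcup_{i=1}^n\bigsqcup_{j=1}^{N_i}F^{(i)}_j,\qquad K=\bigsqcup_{i=1}^n\bigsqcup_{j,k=1}^{N_i}V^{(i)}_{j,k}\]
in which the sets $F^{(i)}_j$ are clopen and $V^{(i)}_{j,k}$ is a compact open $K$-set with range $F^{(i)}_j$ and source $F^{(i)}_k$.
\end{Def}

\begin{Def}
The groupoid $G$ is \emph{almost finite} if it is covered by compact open $G$-sets and, for each compact $C\subset G$ and $\epsilon>0$, some elementary subgroupoid $K$ satisfies
\[\sharp(CKx\setminus Kx)<\epsilon\,\sharp(Kx)\qquad\text{for all }x\in X.\]
\end{Def}

\begin{Rem}\label{Rem:tower}
In Definition \ref{Def:ele} we discard empty sets, and call $F^{(i)}_j$ a \emph{level} and $\bigsqcup_jF^{(i)}_j$ a \emph{tower} of \emph{height} $N_i$. The following facts are immediate.
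\begin{enumerate}[\upshape (1)]
\item Each $V^{(i)}_{j,k}$ is the image of a continuous section of the local homeomorphism $s$ over an open set. So these sets, and $K$ itself, are open in $G$.
\item A $K$-orbit $r(Kx)$ lies in one tower and meets each of its levels exactly once, and $r$ is injective on $Kx$. An element of $K$ with range and source in the same level is a unit.
\item A clopen partition of one level cuts its tower into towers of the same height. Thus, given finitely many clopen sets, we can refine the towers, keeping $K$ fixed, until each level is contained in or disjoint from each of these sets.
\end{enumerate}
\end{Rem}

From now on $G$ is minimal and almost finite, and $A:=\Cr(G)$. The next lemma says that the boundary of a suitable elementary subgroupoid is outnumbered, in every orbit, by any prescribed open set.

\begin{Lem}\label{Lem:count}
Let $B\subset G$ be compact and let $O_1,\ldots,O_l\subset X$ be nonempty open sets. There are an elementary subgroupoid $K$ and a clopen set $D\subset X$ with the following properties.
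\begin{enumerate}[\upshape (i)]
\item If $g\in B$ and $s(g)\notin D$, then $g\in K$.
\item $\sharp(R\cap D)<\sharp(R\cap O_i)$ for every $K$-orbit $R$ and every $i$.
\end{enumerate}
In particular, every $K$-orbit meets every $O_i\setminus D$.
\end{Lem}
\begin{proof}
For each $i$, minimality shows that $X$ is covered by the open sets $s(V\cap r^{-1}(O_i))$, where $V$ runs over the compact open $G$-sets. By compactness there is a union $C\supset B$ of finitely many, say $m$, compact open $G$-sets such that $s(C\cap r^{-1}(O_i))=X$ for all $i$. Note that $r$ is at most $m$-to-one on $C$. Choose $K$ by almost finiteness for $C$ and $\epsilon=1/(m(m+1))$, and put $D:=s(C\setminus K)$. As $C\setminus K$ is compact and open, $D$ is clopen. Property (i) holds, even with $C$ in place of $B$.

Let $R=r(Kx)$. For each $k\in Kx$ with $r(k)\in D$, pick $g\in C\setminus K$ with $s(g)=r(k)$. Then $gk\in CKx\setminus Kx$. The map $k\mapsto gk$ is at most $m$-to-one, because $gk$ determines $r(g)$. Hence
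\[\sharp(R\cap D)\leq m\,\sharp(CKx\setminus Kx)<\frac{\sharp R}{m+1}.\]
For each $y\in R\setminus D$, pick $g\in C$ with $s(g)=y$ and $r(g)\in O_i$. Then $g\in K$, so $r(g)\in R\cap O_i$. The map $y\mapsto r(g)$ is again at most $m$-to-one. Therefore
\[(m+1)\,\sharp(R\cap D)<\sharp R\leq\sharp(R\cap D)+m\,\sharp(R\cap O_i),\]
which gives (ii).
\end{proof}

\begin{Lem}\label{Lem:div}
If $X$ has an isolated point, then $A$ is a matrix algebra. Otherwise, every nonempty clopen set $U\subset X$ contains $l$ pairwise disjoint nonempty clopen sets, for every $l\in\mathbb N$.
\end{Lem}
\begin{proof}
Let $x$ be isolated and let $g\in G$. Apply Lemma \ref{Lem:count} to $\{g\}$ and the open set $\{x\}$. By (ii), $X$ is a single $K$-orbit and $D$ is empty, so $g\in K$. In particular $g$ is a unit whenever $r(g)=s(g)$. Thus $G$ is the full equivalence relation on the finite set $X$.

If there is no isolated point, then $U$ contains $l$ pairwise disjoint nonempty open sets. Lemma \ref{Lem:count} provides a $K$-orbit meeting all of them. Hence $U$ meets at least $l$ levels, and we intersect these levels with $U$.
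\end{proof}

Matrix algebras have stable rank one. \emph{For the rest of the paper we therefore assume that $X$ has no isolated point.}

\begin{Lem}\label{Lem:blocks}
Let $B\subset G$ be compact and let $U_1,U_2\subset X$ be nonempty clopen sets. There are a clopen set $D\precsim U_1$ and a partition $X=T_1\sqcup\cdots\sqcup T_n$ into clopen sets $T_i\precsim U_2$ such that
\[g\in B,\ s(g)\in T_i\setminus D\quad\Longrightarrow\quad r(g)\in T_i.\]
\end{Lem}
\begin{proof}
Take $K$ and $D$ from Lemma \ref{Lem:count} for $B$ and $U_1$. Let $N$ be the largest height of a tower, and choose pairwise disjoint nonempty clopen sets $Z_1,\ldots,Z_N\subset U_2$. For each $j$, minimality and compactness give finitely many compact open $G$-sets with ranges in $Z_j$ whose sources cover $X$. Refine the towers with respect to all these sources, $D$, and $U_1$, as in Remark \ref{Rem:tower} (3). Let $T_1,\ldots,T_n$ be the resulting towers. The displayed implication follows from (i).

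Now $F^{(i)}_j\precsim Z_j$ for all $i,j$, whence $T_i\precsim U_2$. By (ii), each tower has fewer levels in $D$ than in $U_1$. Mapping the former injectively to the latter and taking the union of the corresponding sets $V^{(i)}_{j,k}$, we obtain $D\precsim U_1$.
\end{proof}

\section{Stable rank of the reduced \Cs-algebra}\label{Sec:Main}
We first show that an element which is not left invertible is small on a clopen corner, up to a unitary.

\begin{Lem}\label{Lem:corner}
Let $a\in A$ be such that $a^\ast a$ is not invertible. Let $\epsilon>0$ and let $U_0\subset X$ be a nonempty clopen set. Then $\|au\chi_U\|\leq\epsilon$ for some unitary $u\in A$ and some nonempty clopen set $U\subset U_0$.
\end{Lem}
\begin{proof}
By density, there is a self-adjoint $c\in\Cc(G)$ with
\[\epsilon^2/2-a^\ast a\leq c\leq\epsilon^2-a^\ast a.\]
As $a^\ast a$ is not invertible, $c\leq0$ fails. So $\langle\pi_x(c)\xi,\xi\rangle>0$ for some $x\in X$ and some finitely supported $\xi\in\ell^2(Gx)$. By Lemma \ref{Lem:div}, there is a nonempty clopen set $U_1\subset U_0$ missing the finite set $r(\supp(\xi))$. Extend $\xi$ to a function in $\Cc(G)$ and multiply it on the left by $1-\chi_{U_1}$. This gives $y\in\Cc(G)$ with $\pi_x(y)\delta_x=\xi$ and $\chi_{U_1}y=0$. The self-adjoint element $h:=y^\ast cy\in\Cc(G)$ satisfies
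\[h(x)=\langle\pi_x(h)\delta_x,\delta_x\rangle=\langle\pi_x(c)\xi,\xi\rangle>0.\]

We compress $h$ into $C(X)$. Apply Lemma \ref{Lem:count} to $\supp(h)$ and the open set $O:=\{x'\in X:h(x')>0\}$. Some level $L$ meets $O\setminus D$. Take a nonzero $f\in C(X)_+$ vanishing outside the open set $L\cap(O\setminus D)$. An element of $\supp(h)$ with range and source in this set belongs to $K$ by (i), and so is a unit. Hence $\varphi:=fhf$ is a nonzero element of $C(X)_+$.

Next we sum $\varphi$ over a tower. By Lemma \ref{Lem:count}, there is an elementary subgroupoid $K'$ all of whose orbits meet $\{\varphi>0\}$. Use the notation of Definition \ref{Def:ele} for $K'$, choose a level $F^{(i)}_k$ meeting $U_1$, and put
\[U:=U_1\cap F^{(i)}_k,\qquad z:=\sum_{j=1}^{N_i}\chi_{V^{(i)}_{j,k}}\,\chi_U.\]
The sets $V^{(i)}_{j,k}$ in this sum have disjoint ranges. Therefore $z^\ast\varphi z$ belongs to $C(U)$, and its value at a point is the sum of $\varphi$ over the $K'$-orbit of that point. All these sums are positive, so $z^\ast\varphi z\geq\delta\chi_U$ for some $\delta>0$.

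The element $t:=yfz$ satisfies $t\chi_U=t$, $\chi_Ut=0$, and
\[\delta\chi_U\leq z^\ast\varphi z=t^\ast ct\leq\epsilon^2t^\ast t-t^\ast a^\ast at.\]
Thus $t^\ast t$ is invertible in $\chi_UA\chi_U$. Taking the inverse in this corner, set $v:=t(t^\ast t)^{-1/2}$. Then $v^\ast v=\chi_U$ and $\chi_Uv=0$, and the displayed inequality gives $v^\ast a^\ast av\leq\epsilon^2\chi_U$. The unitary $u:=\sigma(v)$ satisfies $u\chi_U=v$, so $\|au\chi_U\|\leq\epsilon$.
\end{proof}

To use Lemma \ref{Lem:corner} on both sides of an element, we need to know that $A$ is finite.

\begin{Lem}\label{Lem:finite}
If $a\in A$ and $a^\ast a$ is invertible, then $aa^\ast$ is invertible.
\end{Lem}
\begin{proof}
Suppose that $aa^\ast$ is not invertible, and choose $\epsilon>0$ with $a^\ast a\geq9\epsilon^2$. Lemma \ref{Lem:corner}, applied to $a^\ast$, gives a unitary $u$ and a nonempty clopen set $U$ with $\|\chi_Uu^\ast a\|\leq\epsilon$. Take $b_0\in\Cc(G)$ within $\epsilon$ of $u^\ast a$ and put $b:=(1-\chi_U)b_0$. Then $\|b-u^\ast a\|\leq2\epsilon$, so $\pi_x(b)$ is injective for every $x\in X$.

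Apply Lemma \ref{Lem:count} to $\supp(b)$ and $U$, and fix $x\in X$. By (i) and the relation $\chi_Ub=0$, the operator $\pi_x(b)$ maps
\[\operatorname{span}\{\delta_k:k\in Kx,\ r(k)\notin D\}\quad\text{into}\quad\operatorname{span}\{\delta_k:k\in Kx,\ r(k)\notin U\}.\]
By (ii), the second space has smaller dimension than the first. This contradicts injectivity.
\end{proof}

The last lemma holds in any unital \Cs-algebra.

\begin{Lem}\label{Lem:nil}
Let $e_1,e_2,p_1,\ldots,p_n,q$ be pairwise orthogonal projections with sum $1$ such that $q\precsim e_1$ and $p_i\precsim e_2$ for all $i$. Suppose that an element $b$ satisfies
\[b(e_1+e_2)=(e_1+e_2)b=0,\qquad p_jbp_i=0\quad(i\neq j).\]
Then $wb$ is nilpotent for some unitary $w$.
\end{Lem}
\begin{proof}
Choose partial isometries $v_0,\ldots,v_n$ with $v_0^\ast v_0=q$, $v_0v_0^\ast\leq e_1$ and $v_i^\ast v_i=p_i$, $v_iv_i^\ast\leq e_2$ for $i\geq1$. Put
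\[w:=\sigma(v_0)\sigma(v_1)\cdots\sigma(v_n).\]
Represent the algebra faithfully and unitally on a Hilbert space $H$, and let
\[H_i:=(e_1+e_2+p_1+\cdots+p_i)H\qquad(0\leq i\leq n).\]
We claim that
\begin{equation}\label{eq:flag}
wqH\subset H_0,\qquad wp_iH\subset H_{i-1}\quad(1\leq i\leq n).
\end{equation}
The first inclusion holds because $wq=\sigma(v_0)q=v_0$. For the second, the factors $\sigma(v_j)$ with $j>i$ fix $p_iH$ pointwise, and $\sigma(v_i)$ maps it into $e_2H$. The factors with $1\leq j<i$ preserve $(e_2+p_1+\cdots+p_{i-1})H$, and $\sigma(v_0)$ fixes this space pointwise. This proves \eqref{eq:flag}.

By hypothesis, $bH_0=0$, $bp_iH\subset(p_i+q)H$, and $bH\subset(p_1+\cdots+p_n+q)H$. Together with \eqref{eq:flag}, this yields
\[wbH\subset H_n,\qquad wbH_i\subset H_{i-1}\quad(1\leq i\leq n),\qquad wbH_0=0.\]
Hence $(wb)^{n+2}=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
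By Lemma \ref{Lem:div}, it suffices to treat the case where $X$ has no isolated point. Let $a\in A$ be non-invertible and let $\epsilon>0$. By Lemma \ref{Lem:finite}, applied to $a$ and to $a^\ast$, neither $a^\ast a$ nor $aa^\ast$ is invertible. Two applications of Lemma \ref{Lem:corner} give unitaries $u,v\in A$ and nonempty clopen sets $U\subset U'$ with
\[\|au\chi_{U'}\|\leq\epsilon,\qquad\|a^\ast v\chi_U\|\leq\epsilon.\]
Thus $a':=v^\ast au$ satisfies $\|a'\chi_U\|\leq\epsilon$ and $\|\chi_Ua'\|\leq\epsilon$. Take $b_0\in\Cc(G)$ within $\epsilon$ of $a'$ and put
\[b:=(1-\chi_U)b_0(1-\chi_U)\in\Cc(G).\]
Then $\|b-a'\|\leq3\epsilon$ and $b\chi_U=\chi_Ub=0$.

By Lemma \ref{Lem:div}, $U$ is the disjoint union of two nonempty clopen sets $U_1$ and $U_2$. Let $D$ and $T_1,\ldots,T_n$ be given by Lemma \ref{Lem:blocks} for $\supp(b)$, $U_1$, and $U_2$. Then $b$ and the projections
\[e_1:=\chi_{U_1},\qquad e_2:=\chi_{U_2},\qquad p_i:=\chi_{T_i\setminus(D\cup U)},\qquad q:=\chi_{D\setminus U}\]
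satisfy the hypotheses of Lemma \ref{Lem:nil}. So $wb$ is nilpotent for some unitary $w\in A$, and $wb+\epsilon$ is invertible. The invertible element
\[vw^\ast(wb+\epsilon)u^\ast=vbu^\ast+\epsilon vw^\ast u^\ast\]
lies within $4\epsilon$ of $va'u^\ast=a$. Hence the invertible elements are dense in $A$.
\end{proof}

\end{document}
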